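\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremNoN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Mf}{\mathcal M\textnormal{f}}
\newcommand{\hilbp}{\mathcal H\textnormal{ilb}^n_{p(t)}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{The optimal degree of the equations of the Borel cover of the Hilbert scheme}
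\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 14Q20, 13P10}
\keywords{Hilbert scheme, Borel-fixed ideal, marked scheme, lexicographic ideal}

\begin{abstract}
Let $p(t)$ be a Hilbert polynomial of degree $d$ and Gotzmann number $r$. Bertone, Lella and Roggero covered the Hilbert scheme $\hilbp$, up to changes of coordinates, by affine charts attached to Borel-fixed ideals. They showed that each chart is defined by equations of degree at most $d+2$ in its cell of the Grassmannian of forms of degree $r$. We determine the exact degree, for every chart and in every characteristic. All the charts are intersections of quadrics, with at most one exception. The lexicographic chart is always defined by cubics, and it needs them precisely when the Gotzmann expression of $p(t)$ satisfies an explicit condition. We also treat the embeddings given by forms of any degree $m$ not less than the regularity of the ideal. Quadrics suffice as soon as $m$ exceeds the regularity. When $m$ equals the regularity, the bound $d+2$ is attained for all $n>d\geq1$.
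\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_0,\dots,x_n]$, where $K$ is an infinite field of any characteristic, and let $\hilbp$ be the Hilbert scheme of subschemes of $\PP^n$ with Hilbert polynomial $p(t)\neq0$, of degree $d<n$. There is a unique expression
\begin{equation}\label{eq:gotz}
p(t)=\sum_{i=1}^r\binom{t+b_i-i+1}{b_i},\qquad d=b_1\geq b_2\geq\dots\geq b_r\geq0,
\end{equation}
and $r$ is the Gotzmann number of $p(t)$. Set $q(t)=\binom{n+t}{n}-p(t)$. By \cite{Got}, $\hilbp$ is a closed subscheme of the Grassmannian $\mathbb G$ of subspaces of dimension $q(r)$ in $S_r$.

Every saturated Borel-fixed ideal $J$ such that $S/J$ has Hilbert polynomial $p(t)$ is the origin of a standard cell $\Af^D$ of $\mathbb G$, where $D=p(r)q(r)$. We call the intersection $\cH_J$ of this cell with $\hilbp$ a \emph{Borel chart}. Working in characteristic $0$, Bertone, Lella and Roggero \cite{BLR} proved that these charts cover $\hilbp$ up to the action of $\mathrm{PGL}(n+1)$. For every $m\geq\reg(J)$, the coefficients of the forms of degree $m$ give a natural embedding
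\[
\cH_J\hookrightarrow\Af^{p(m)q(m)},
\]
which for $m=r$ is the inclusion in $\Af^D$. Let $\delta(J,m)$ be the least $\delta\geq0$ such that the ideal of this embedding is generated by polynomials of degree at most $\delta$. The main result on equations in \cite[Theorem 3.3]{BLR} is the bound
\[
\delta(J,m)\leq d+2\qquad\text{for all } m\geq\reg(J).
\]

The construction was later extended to arbitrary coefficient rings \cite{LR16}, and to quasi-stable ideals and modules \cite{ABRS}. For $d=0$, quadratic equations are also familiar from border bases; see \cite{BC} for a comparison, and \cite{BB} for border bases in positive dimension. For $d>0$ we know of no general improvement of the bound $d+2$ on the charts.

More is known about global equations in the Pl\"ucker coordinates. Haiman and Sturmfels \cite{HS} obtained degree $n+1$, Alonso, Brachat and Mourrain \cite{ABM} degree $2$ for $d=0$, and Brachat, Lella, Mourrain and Roggero \cite{BLMR} degree $d+2$. The work closest to ours is that of Evain and Roggero \cite{ER}. They found linear and quadratic equations in the Grassmannian of forms of degree $m\geq r+1$, and more generally on the locus of subschemes of regularity less than $m$. They also gave an example in which quadrics do not suffice for $m=r$. Bounds of this kind do not transfer directly to $\delta(J,m)$, because on a cell the Pl\"ucker coordinates are minors of size up to $\min\{p(m),q(m)\}$.

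In this paper we find the optimal bound on $\delta(J,m)$ in the whole range $m\geq\reg(J)$, and its exact value when $m=r$ or $m>\reg(J)$. If $m=1$ or $q(m)=1$, the chart is the whole affine space, and we leave these cases out of the statement.

\begin{TheoremNoN}
Let $J$ be a saturated Borel-fixed ideal such that $S/J$ has Hilbert polynomial \eqref{eq:gotz}. Let $m\geq\reg(J)$, with $m>1$ and $q(m)>1$.
\begin{enumerate}[(A)]
\item If $m>\reg(J)$, then $\delta(J,m)=2$.
\item If $m=r$, then $\delta(J,m)=3$ when $J$ is the lexicographic ideal and at least one of $b_r+1$ and $b_{r-1}+1$ occurs among $b_1,\dots,b_r$. In all other cases with $m=r$ we have $\delta(J,m)=2$.
\item If $m=\reg(J)$, then
\[
2\leq\delta(J,m)\leq 2+\dim S/J-\depth S/J\leq d+2 .
\]
For all $n>d\geq1$ there is a strongly stable ideal $J$ with $\delta(J,\reg(J))=d+2$.
\end{enumerate}
\end{TheoremNoN}

Thus, in $\Af^D$, the bound $d+2$ drops to $2$ for every chart except possibly one, where it drops to $3$. The natural hope that quadrics always suffice is false, and (B) lists all the counterexamples in $\Af^D$. By (C), the range of $m$ in (A) cannot be enlarged, even if $2$ is replaced by another constant. All lower bounds refer to the natural embeddings above. For $m=\reg(J)<r$ we obtain the optimal bound, but not a formula for each individual ideal.

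In Section \ref{sec:prelim} we collect the facts that we need on Borel-fixed ideals and marked schemes. Among them is the fact that only the lexicographic ideal has regularity $r$.

In Section \ref{sec:quadrics} we prove (A), with explicit equations that are no more numerous than those of \cite{BLR}. This part is an affine counterpart of \cite{ER}. It combines Gotzmann's use of two consecutive degrees \cite{Got} with the idea, central in \cite{ER}, of looking one degree down instead of one degree up.

In Section \ref{sec:reg} we prove (C). The upper bound refines the count of reduction steps in \cite{BLR}, and the new point is its sharpness.

In Section \ref{sec:lex} we complete the proof of (B) by studying the lexicographic chart. The smoothness theorem of Reeves and Stillman \cite{RS} reduces the problem to the linear parts of the equations, which we control by means of two further families of quadrics. Section \ref{sec:examples} contains some examples.

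\section{Borel charts and marked schemes}\label{sec:prelim}

The variables are ordered by $x_0<\dots<x_n$. For a monomial $u\neq1$, we write $\min(u)$ and $\max(u)$ for the smallest and the largest variable dividing it. We write $u_{\geq i}$ for the part of $u$ in the variables $x_i,\dots,x_n$.

Laurent monomials are always compared in the \emph{pure} lexicographic order: $\theta>\theta'$ if the largest variable occurring in $\theta/\theta'$ has positive exponent. The word ``monomial'' alone means that all exponents are non-negative.

For a monomial ideal $J$, we denote by $\cN=\cN(J)$ the set of monomials outside $J$, and by $\cN_t$ those of degree $t$. In the expression $u\in J_t$, the letter $u$ always stands for a monomial. Angle brackets denote linear span.

\subsection{The Hilbert scheme and its lexicographic point}

We use two theorems of Gotzmann \cite{Got} (see also \cite{IK,HS}). First, a saturated ideal whose quotient has Hilbert polynomial $p(t)$ has regularity at most $r$. Second, for a $K$-algebra $A$, a point $V\subset A[x]_r$ of $\mathbb G$ belongs to $\hilbp$ if and only if $A[x]_{r+1}/S_1V$ is locally free of rank $p(r+1)$.

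With the notation of \eqref{eq:gotz}, set
\begin{equation}\label{eq:z}
z=\prod_{i=1}^r x_{b_i+1},\qquad k=b_r+1,\qquad j=b_{r-1}+1,\qquad w=z/x_k,
\end{equation}
where $j=n$ if $r=1$. For $r\geq2$, the variables $x_k\leq x_j$ are the two smallest factors of $z$, counted with multiplicity.

The saturated \emph{lexicographic ideal} $L$ with Hilbert polynomial $p(t)$ is generated by $z$ and by the monomials
\[
g_i=x_i\,z_{\geq i},\qquad k<i\leq n
\]
(see \cite{RS} or \cite[Section 2]{St}). Equivalently, $L$ is spanned by the monomials $\geq z$. We have
\begin{equation}\label{eq:gens}
g_i=x_iw\ \text{ for }k<i\leq j,\qquad g_i\mid x_iw\ \text{ and }\ \deg g_i<r\ \text{ for }i>j.
\end{equation}
Hence the minimal generators of $L$ of degree $r$ are the monomials $x_hw$ with $k\leq h\leq j$.

\begin{theorem}[Reeves--Stillman \cite{RS}]\label{thm:RS}
The point of $\hilbp$ defined by $L$ is smooth.
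\end{theorem}

\subsection{Borel-fixed ideals}

In any characteristic, a Borel-fixed ideal $J$ is monomial and has the following property \cite[Theorem 15.23]{Eis}:
\begin{itemize}
\item[$(\flat)$] if $u\in J$, if $x_h^e$ is the highest power of $x_h$ dividing $u$, and if $i>h$, then $ux_i^e/x_h^e\in J$.
\end{itemize}
Property $(\flat)$ implies that $J:x_h^\infty=J:(x_h,\dots,x_n)^\infty$ for all $h$. In particular, $J$ is saturated if and only if $x_0$ divides none of its minimal generators.

A monomial ideal is \emph{strongly stable} if it is closed under replacing any factor $x_h$ of a monomial $u$ by a larger variable. Such an ideal is Borel-fixed. It is \emph{stable} if this is required only for $x_h=\min(u)$. If $J$ is Borel-fixed and $m\geq\reg(J)$, then $J_{\geq m}$ is stable and generated in degree $m$ \cite[Proposition 10]{ERT}.

From now on, $J$ is a saturated Borel-fixed ideal, $S/J$ has Hilbert polynomial $p(t)$, and $m\geq\reg(J)$. Then $|\cN_t|=p(t)$ for all $t\geq m$.

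\begin{lemma}\label{lem:borel}
Let $x_\kappa$ be the smallest variable that divides a minimal generator of $J$.
\begin{enumerate}[(i)]
\item A monomial of degree at least $m$ lies in $J$ if and only if the product of its $m$ largest factors does.
\item If $v\in\cN_m$, then $\min(v)\leq x_d$.
\item We have $x_h\cN\subset\cN$ for $h<\kappa$, and $1\leq\kappa=\depth S/J\leq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is the Eliahou--Kervaire decomposition \cite[Lemma 1.1]{EK} for $J_{\geq m}$. If $v\in\cN_m$ and $\min(v)=x_h$, then by (i) all the monomials of $vK[x_0,\dots,x_h]$ lie in $\cN$. Hence $h\leq d$, which is (ii). For (iii), the variables $x_0,\dots,x_{\kappa-1}$ form a regular sequence on $S/J$. The quotient has depth zero, because $J:(x_\kappa,\dots,x_n)^\infty=J:x_\kappa^\infty\neq J$.
\end{proof}

The next proof follows the lifting and expansion steps of Reeves' algorithm (see \cite{MN,St}). We give it in full because we need it in every characteristic.

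\begin{proposition}\label{prop:maxreg}
If $\reg(J)=r$, then $J=L$.
\end{proposition}

\begin{proof}
We prove this for all saturated monomial ideals $0\neq J\neq S$ that satisfy $(\flat)$, by induction on $n+r$. Let $\bar J=J\cap K[x_1,\dots,x_n]$.

Suppose first that $x_1$ divides no minimal generator of $J$. Then $\bar J$ is saturated and has regularity $r$. Its Hilbert polynomial is $p(t)-p(t-1)$, whose Gotzmann sequence consists of the numbers $b_i-1$ with $b_i>0$. Gotzmann's regularity theorem forces all the $b_i$ to be positive. By induction $\bar J$ is spanned by the monomials $\geq z$ in $x_1,\dots,x_n$, so $J=L$.

Otherwise, the monomials in $(\bar J:x_1^\infty)\setminus\bar J$ form a non-empty set, which is finite because $\bar J:x_1^\infty$ is the saturation of $\bar J$. Let $u$ be the largest of them, and set $J'=J+(u)$. By maximality $x_iu\in J$ for all $i\geq1$, so $J'/J=uK[x_0]$. An exchange as in $(\flat)$ takes $u$ either to itself or to a larger monomial of $\bar J:x_1^\infty$, which lies in $J$. So $J'$ satisfies $(\flat)$ and is saturated.

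If $u=1$, then $J=(x_1,\dots,x_n)=L$. If $u\neq1$, then $S/J'$ has the non-zero Hilbert polynomial $p(t)-1$. By the uniqueness of \eqref{eq:gotz}, we have $b_r=0$, and the sequence of $p(t)-1$ is $b_1,\dots,b_{r-1}$. As $u$ is a minimal generator of $J'$, we have $\deg u\leq\reg(J')\leq r-1$. On the other hand, the sequence $0\to J\to J'\to uK[x_0]\to0$ gives
\[
r=\reg(J)\leq\max\{\reg(J'),\deg u+1\}.
\]
Therefore $\deg u=\reg(J')=r-1$. By induction, $J'$ is spanned by the monomials $\geq z'$, where $z'=z/x_1$.

Suppose that $u\neq z'$, so that $z'\in J$. By \eqref{eq:gens} applied to $J'$, the variable $\min(z')$ has exponent $1$ in $z'$, and $u$ is obtained by replacing it with a larger variable. Then $(\flat)$ gives $u\in J$, a contradiction. So $u=z'$, and $J$ is spanned by the monomials $\geq x_1z'=z$.
\end{proof}

\subsection{Marked schemes}

Let $A$ be a $K$-algebra. A \emph{marked set} of degree $m$ over $A$ is a family $G$ of polynomials
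\[
f_u=u-\sum_{v\in\cN_m}c_{u,v}\,v,\qquad u\in J_m,\quad c_{u,v}\in A .
\]
The \emph{tail} of $u$ is $u-f_u$. The set $G$ is a \emph{marked basis} if $A[x]_t=(G)_t\oplus\langle\cN_t\rangle$ for all $t\geq m$. For a monomial $\mu$, we call the product $\mu f_u$ \emph{multiplicative} if $\mu=1$ or $\max(\mu)\leq\min(u)$. The following lemma is standard \cite{CR,LR16,ABRS}.

\begin{lemma}\label{lem:red}
Let $G$ be a marked set of degree $m$.
\begin{enumerate}[(i)]
\item For $t\geq m$, the multiplicative products of degree $t$, together with $\cN_t$, form a basis of $A[x]_t$. We denote by $R$ the resulting projection onto $\langle\cN_t\rangle$.
\item If $x_i>\min(u)$, then $x_if_u-R(x_if_u)$ is a linear combination of products $x_lf_{u'}$ with $l<i$.
\item $G$ is a marked basis if and only if $R(x_if_u)=0$ whenever $x_i>\min(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:borel}(i), each monomial of $J_t$ is $\mu u$ for exactly one multiplicative product $\mu f_u$. Here $\mu$ is the smallest divisor of degree $t-m$ of the monomial, and we call it the multiplier. If $v\in\cN_m$ and $\mu v\in J$, then the multiplier of $\mu v$ differs from $\mu$, so it is smaller than $\mu$. Ordering the monomials of $J_t$ by their multipliers, we get a unitriangular change of basis. This proves (i). It also proves (ii), since the monomials of $J$ occurring in $x_if_u$ have multiplier less than $x_i$.

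The condition in (iii) is necessary, because $R(x_if_u)\in(G)\cap\langle\cN\rangle$. Suppose that it holds. If $\mu f_u$ is not multiplicative, then (ii) with $x_i=\max(\mu)$ writes it in terms of products $\mu'f_{u'}$ with $\mu'<\mu$. By induction, $(G)_t$ is spanned by multiplicative products, and (i) applies.
\end{proof}

\begin{definition}
Let $F_u=u-\sum_vC_{u,v}v$ be the marked set of degree $m$ with indeterminate coefficients. We denote by $\fA_{J,m}\subset K[C]$ the ideal generated by the coefficients of all the polynomials $R(x_iF_u)$. It defines the \emph{marked scheme} $\Mf(J_{\geq m})\subset\Af^{p(m)q(m)}$. We denote by $\delta(J,m)$ the least $\delta\geq0$ such that $\fA_{J,m}$ is generated by polynomials of degree at most $\delta$.
\end{definition}

Since $R$ commutes with base change, the $A$-points of $\Mf(J_{\geq m})$ are the marked bases over $A$. For $m=r$ we have
\[
A[x]_{r+1}/S_1\langle G\rangle\simeq\langle\cN_{r+1}\rangle/\langle R(x_if_u)\rangle,
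\]
so Gotzmann's theorem gives $\Mf(J_{\geq r})=\cH_J$. For $m\geq\reg(J)$, all the schemes $\Mf(J_{\geq m})$ are isomorphic by truncation (see \cite{BCLR} and Theorem \ref{thm:quadrics} below). These isomorphisms are the natural embeddings of $\cH_J$ mentioned in the Introduction. Generic initial ideals are Borel-fixed in any characteristic \cite[Theorem 15.20]{Eis}, so the translates of the charts $\cH_J$ cover $\hilbp$, as in \cite{BLR}.

Let $x_i>x_h=\min(u)$ and $u'=x_iu/x_h$. The product $x_hf_{u'}$ is multiplicative, so
\begin{equation}\label{eq:R}
R(x_if_u)=\sum_vc_{u',v}R(x_hv)-\sum_vc_{u,v}R(x_iv).
\end{equation}

We identify a tangent vector at the origin of $\Af^{p(m)q(m)}$ with a linear map $\varphi\colon J_m\to\langle\cN_m\rangle=(S/J)_m$. It corresponds to the marked set $u-\varepsilon\varphi(u)$, where $\varepsilon^2=0$. By \eqref{eq:R}, $\varphi$ is tangent to $\Mf(J_{\geq m})$ if and only if
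\begin{equation}\label{eq:tangent}
x_i\varphi(u)=x_h\varphi(u')\ \text{ in }S/J\quad\text{for all such } i \text{ and } u.
\end{equation}

\section{Equations of degree two}\label{sec:quadrics}

The equations \eqref{eq:R} involve reduction in degree $m+1$, which may take many steps. In degree $m$ a single step is enough: $R$ replaces each $u\in J_m$ by its tail. We therefore look for conditions that live in degree $m$.

To a marked set $G$ of degree $m$ we attach the family $G'$ of polynomials
\[
f'_u=u-\sum_{v\in\cN_{m-1}}c_{x_0u,\,x_0v}\,v,\qquad u\in J_{m-1}.
\]
Let $\fQ_{J,m}\subset K[C]$ be the ideal generated by the coefficients of
\begin{equation}\label{eq:Q}
R(x_iF'_u),\qquad u\in J_{m-1},\quad 0\leq i\leq n .
\end{equation}
These coefficients have degree at most $2$. For $i=0$, the non-zero ones are the variables $C_{x_0u,v}$ with $x_0\nmid v$.

\begin{lemma}\label{lem:QinA}
For every $m\geq\reg(J)$ we have $\fQ_{J,m}\subset\fA_{J,m}$.
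\end{lemma}

\begin{proof}
Let $G$ be the universal marked basis over $K[C]/\fA_{J,m}$, and let $u\in J_{m-1}$. By Lemma \ref{lem:red}(ii) and (iii), $x_0$ divides $x_1f_{x_0u}$. Hence $f_{x_0u}=x_0f'_u$. It follows that $x_0R(x_if'_u)\equiv x_if_{x_0u}\equiv0$ modulo $(G)$. Since $x_0\cN\subset\cN$, the polynomial $x_0R(x_if'_u)$ lies in $(G)\cap\langle\cN_{m+1}\rangle=0$.
\end{proof}

\begin{theorem}\label{thm:quadrics}
If $m>\reg(J)$, then $\fA_{J,m}=\fQ_{J,m}$, and $G\mapsto G'$ is an isomorphism $\Mf(J_{\geq m})\to\Mf(J_{\geq m-1})$. In particular, $\cH_J$ is defined in $\Af^{p(m)q(m)}$ by the vanishing of $q(m-1)\bigl(p(m)-p(m-1)\bigr)$ coordinates and of $n\,q(m-1)\,p(m)$ polynomials of degree at most $2$.
\end{theorem}

\begin{proof}
Let $G$ be a marked set, over any $A$, at which $\fQ_{J,m}$ vanishes. This means that $(G')_m\subset\langle G\rangle$, so $(G')_m\cap\langle\cN_m\rangle=0$. Since $m-1\geq\reg(J)$, Lemma \ref{lem:red} applies in degree $m-1$, and it shows that $G'$ is a marked basis.

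Now $(G')_m\subset\langle G\rangle$ are two complements of $\langle\cN_m\rangle$, so they are equal. Therefore $(G)=(G')_{\geq m}$, and $G$ is a marked basis. Together with Lemma \ref{lem:QinA}, this proves that $\fA_{J,m}=\fQ_{J,m}$.

Conversely, let $H$ be a marked basis of degree $m-1$. Then $(H)_m$ is spanned by a unique marked set $G$. This set is a marked basis and contains $x_0H$, so $G'=H$. Thus $H\mapsto G$ is the inverse morphism.
\end{proof}

\begin{remark}
The number of these equations does not exceed the bound $\bigl((n+1)q(m)-q(m+1)\bigr)p(m+1)$ of \cite[Theorem 3.3]{BLR}. The first factor of that bound counts the pairs $(i,u)$ with $x_i>\min(u)$, so it is at least $n\,q(m-1)$. Moreover $p(m)-p(m-1)\leq p(m+1)-p(m)$, because multiplication by $x_1$ sends the monomials of $\cN_m$ prime to $x_0$ into $\cN_{m+1}$.

The proof of Theorem \ref{thm:quadrics} uses only that $x_0\cN\subset\cN$ and that $J_{\geq m-1}$ is stable and generated in degree $m-1$. So it also applies to saturated quasi-stable ideals, over any commutative ring.
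\end{remark}

If $m=1$, then $J=(x_{d+1},\dots,x_n)$. If $q(m)=1$, then $J=(x_n^m)$. In both cases every marked set is a marked basis. In all other cases, equations of degree one are not enough.

\begin{proposition}\label{prop:notlinear}
If $m>1$ and $q(m)>1$, then $\delta(J,m)\geq2$.
\end{proposition}

\begin{proof}
Otherwise $\Mf(J_{\geq m})$ is a linear space, so $f_u=u-\varphi(u)$ is a marked basis for every $\varphi$ satisfying \eqref{eq:tangent}. We reach a contradiction by finding a monomial of $\cN$ in the ideal generated by such a set.

For $i,e\geq1$, let $\varphi_{i,e}(u)$ be the class of $ux_0/x_i$ in $S/J$ if $x_i^e\mid u$, and $0$ otherwise. This is an $S$-linear map $J\to S/J$. The only case to check is that of $u\in J$ with $x_i$-exponent $e-1$, and then $\varphi_{i,e}(x_iu)$ is the class of $x_0u$, which is zero. So $\varphi_{i,e}$ satisfies \eqref{eq:tangent}.

Let $e\leq m$ be the least integer with $x_n^e\in J$. If $e<m$, take $\varphi=\varphi_{n,e}$, $u=x_n^ex_0^{m-e}$ and $u'=x_nu/x_0$. Then $f_u=(x_n-x_0)u/x_n$ and $f_{u'}=u'$, so
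\[
x_0f_{u'}-(x_n+x_0)f_u=x_0^2u/x_n\in\cN .
\]

If $e=m$, let $u=x_n^m$. Since $q(m)>1$, stability gives $u'=x_n^{m-1}x_{n-1}\in J$. As $x_n^{m-1}\notin J$, we have $n\geq2$, and $x_n^{m-2}x_{n-1}\notin J$ by $(\flat)$. Take $\varphi=\varphi_{n,m-1}+\varphi_{n-1,1}$. Then
\[
f_u=x_n^{m-1}(x_n-x_0),\qquad f_{u'}=x_n^{m-2}(x_nx_{n-1}-x_0x_{n-1}-x_0x_n),
\]
and $(x_{n-1}-x_0)f_u-x_nf_{u'}=x_0^2x_n^{m-1}\in\cN$.
\end{proof}

Theorem \ref{thm:quadrics} and Proposition \ref{prop:notlinear} prove (A).

\section{Equations in the degree of the regularity}\label{sec:reg}

When $m=\reg(J)$, the quadrics \eqref{eq:Q} need not define the chart. We begin with the count of reduction steps from the proof of \cite[Theorem 3.3]{BLR}, keeping track of $\kappa=\depth S/J$.

\begin{lemma}\label{lem:degree}
Let $M$ be a monomial of degree $m+1$ with $\min(M)=x_h$. For the marked set $\{F_u\}$, the coefficients of $R(M)$ have degree at most $\max\{1,h-\kappa+2\}$.
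\end{lemma}

\begin{proof}
If $M\in\cN$, then $R(M)=M$. Otherwise $M=x_hu$ with $u\in J_m$, and $R(M)=\sum_vC_{u,v}R(x_hv)$. If $h<\kappa$, all the monomials $x_hv$ lie in $\cN$. If $h\geq\kappa$, then by Lemma \ref{lem:borel}(i) either $x_hv\in\cN$ or $\min(x_hv)<x_h$. We conclude by induction on $h$.
\end{proof}

\begin{theorem}\label{thm:reg}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\delta(J,m)\leq2+\dim S/J-\depth S/J\leq d+2$.
\item For all $n>d\geq e\geq1$ there is a saturated strongly stable ideal $J$ with $\dim S/J=d+1$, $\depth S/J=d+1-e$ and $\delta(J,\reg(J))=e+2$.
\item For all $d\geq0$ and $n\geq d+2$ there is a saturated strongly stable ideal $J$ with $\dim S/J=d+1$ such that $\Mf(J_{\geq\reg(J)})$ is not defined by equations of degree at most $d+1$, even set-theoretically.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:borel}(ii), each monomial $x_hv$ or $x_iv$ in \eqref{eq:R} has smallest variable at most $x_d$. By Lemma \ref{lem:degree}, the coefficients of $R(x_iF_u)$ have degree at most $d-\kappa+3$.

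(ii) We take $d=e$. The general case follows by adjoining $d-e$ variables smaller than all the others, which changes nothing in the computation. Set $m=e+3$ and
\[
M_s=x_{e+1}^sx_e^{m-s}\quad(0\leq s\leq m),\qquad v_h=x_{e+1}^{e+1-h}x_e^{h+1}\quad(-1\leq h\leq e-1).
\]
Thus $x_ev_h=M_{e+1-h}$ and $x_{e+1}v_h=M_{e+2-h}$. Let
\[
J=(M_1,\dots,M_m)+(x_lv_h:\ 1\leq l\leq e-1,\ -1\leq h<l)+(x_{e+2},\dots,x_n).
\]
This ideal is saturated and strongly stable. Its regularity is $m$, the largest degree of a minimal generator \cite{EK}. The ring $S/J$ has dimension $e+1$ and depth $1$.

With the convention $x_{-1}=x_0$, consider the marked set over $K[\beta,\tau_0,\dots,\tau_e]$ given by
\begin{align*}
f_{M_1}&=M_1-\beta M_0-\tau_e\,x_{e-1}v_{e-1},\\
f_{x_{h+1}v_h}&=x_{h+1}v_h-\tau_h\,x_{h-1}v_{h-1}\qquad(0\leq h\leq e-1),
\end{align*}
and by $f_u=u$ for all other $u\in J_m$. For $h=e-1$ the monomial $x_{h+1}v_h$ is $M_2$. This marked set describes a coordinate subspace $\Lambda\simeq\Af^{e+2}$ of $\Af^{p(m)q(m)}$. We compute \eqref{eq:R} on $\Lambda$.

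The map $R$ kills the multiples of $x_{e+2},\dots,x_n$, so we may ignore these variables. The monomials $x_iv_h$ with $i\geq h+2$ lie in $J$ and have zero tail, and so do the $M_s$ with $s\geq3$. It follows that, in \eqref{eq:R}, the monomial $u'$ has zero tail unless $u=M_1$. So only two cases can contribute.

If $u=x_{h+1}v_h$ and $i\geq h+2$, then
\[
R(x_if_u)=-\tau_hR(x_{h-1}\cdot x_iv_{h-1})=0,
\]
because $x_iv_{h-1}$ has zero tail.

If $u=M_1$ and $i=e+1$, then $u'=M_2$ and
\begin{align*}
R(x_{e+1}f_{M_1})&=\tau_{e-1}R(x_{e-2}M_3)-\beta R(x_eM_1)-\tau_eR(x_{e-1}M_3)\\
&=-\beta R(x_eM_1).
\end{align*}
Now $R(x_eM_1)=\beta x_e^{m+1}+\tau_eR(x_ex_{e-1}v_{e-1})$, and
\[
R(x_{h+1}x_hv_h)=\tau_hR(x_hx_{h-1}v_{h-1})\qquad(0\leq h\leq e-1).
\]
Since $x_0^2v_{-1}\in\cN$, we obtain
\begin{equation}\label{eq:chain}
R(x_eM_1)=\beta\,x_e^{m+1}+\tau_0\tau_1\cdots\tau_e\,x_0^2v_{-1}.
\end{equation}

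Therefore the restriction of $\fA_{J,m}$ to $\Lambda$ is the ideal $(\beta^2,\ \beta\tau_0\cdots\tau_e)$. Its elements of degree at most $e+1$ lie in $(\beta^2)$, so they do not generate it. Restriction to $\Lambda$ does not increase degrees, so $\delta(J,m)\geq e+2$. Equality holds by (i).

(iii) In the construction above take $e=d+1$, add $M_0$ to the generators of $J$, and set $\beta=0$ and $f_{M_0}=M_0$. The new ideal is saturated and strongly stable, it has regularity $m$, and $\dim S/J=d+1$. The polynomials $R(x_if_u)$ computed above now all vanish. The only new one to compute is
\[
R(x_{e+1}f_{M_0})=R(x_eM_1)=\tau_0\cdots\tau_{d+1}\,x_0^2v_{-1},
\]
as in \eqref{eq:chain}. Hence the chart meets a coordinate subspace in a union of $d+2$ distinct hyperplanes. A polynomial of degree at most $d+1$ that vanishes on this union vanishes on the whole subspace.
\end{proof}

Together with Proposition \ref{prop:notlinear}, this proves (C).

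\section{Equations defining the lexicographic chart}\label{sec:lex}

If $J\neq L$, then $\reg(J)<r$ by Proposition \ref{prop:maxreg}, so $\delta(J,r)=2$ by (A). In view of \eqref{eq:z} and Proposition \ref{prop:notlinear}, the next theorem completes the proof of (B). Throughout this section $J=L$, $m=r\geq2$ and $\fA=\fA_{L,r}$. Thus $\cN$ is the set of monomials less than $z$, and $\kappa=k$. We agree that $x_{n+1}\nmid z$.

\begin{theorem}\label{thm:lex}
We have $\delta(L,r)\leq3$. Equality holds if and only if $x_{k+1}\mid z$ or $x_{j+1}\mid z$.
\end{theorem}

\subsection{Reduction to tangent vectors}

Let $\fA^{(\delta)}$ be the ideal generated by the elements of $\fA$ of degree at most $\delta$. Let $T$ and $T_\delta$ be the tangent spaces at the origin of the schemes defined by $\fA$ and by $\fA^{(\delta)}$. Then $T\subset T_3\subset T_2$.

We grade $K[C]$ by the group of Laurent monomials, giving $C_{u,v}$ the weight $u/v$. The generators of $\fA$ are homogeneous. Taking homogeneous components does not increase degrees, so $\fA^{(\delta)}$ is homogeneous as well. This grading is the usual tool for the study of Gr\"obner strata; see \cite{LR11}.

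\begin{lemma}\label{lem:smooth}
If $T_\delta=T$, then $\fA^{(\delta)}=\fA$.
\end{lemma}

\begin{proof}
The finitely many weights $u/v$ are all greater than $1$, so some homomorphism to $\mathbb Z$ is positive on all of them. By the graded Nakayama lemma, the algebra $K[C]/\fA^{(\delta)}$ is then generated by $\dim T_\delta=\dim T$ elements. Its quotient $K[C]/\fA$ has dimension at least $\dim T$ by Theorem \ref{thm:RS}. So a polynomial ring in $\dim T$ variables surjects onto the first algebra, and the composite map onto the second is injective.
\end{proof}

Each $T_\delta$ is spanned by homogeneous vectors. For the proofs of the upper bounds we fix a non-zero homogeneous $\varphi\in T_2$. It has the form
\[
\varphi(u)=c(u)\,\theta u,\qquad u\in L_r,
\]
where $\theta<1$ is a Laurent monomial of degree $0$, and $c(u)\in K$ is zero unless $\theta u\in\cN$. Let $x_s$ be the largest variable occurring in $\theta$. Its exponent is negative.

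If $\theta x_iu$ is not a monomial, then $c(u)=c(u')=0$ in \eqref{eq:tangent}. So that condition is equivalent to
\begin{equation}\label{eq:cond}
\theta x_iu<z\ \Longrightarrow\ c(u)=c(u'),\qquad\text{for }x_i>\min(u),\ u'=x_iu/\min(u).
\end{equation}

Let $L^-$ be the ideal generated by $L_{r-1}$.

\begin{lemma}\label{lem:low}
If $u,u'\in L^-_r$ divide a monomial $M$ with $\theta M<z$, then $c(u)=c(u')$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:QinA}, $\varphi$ is tangent to the quadrics \eqref{eq:Q}. Their linear parts give a linear map $\varphi'\colon L_{r-1}\to(S/L)_{r-1}$ such that $\varphi(x_iu_0)=x_i\varphi'(u_0)$ for all $i$ and all $u_0\in L_{r-1}$.

The ideal $L^-$ is stable and generated in one degree, so its syzygies are generated by linear ones \cite{EK}. Hence $\varphi'$ extends to an $S$-linear map $\Phi\colon L^-\to S/L$, which agrees with $\varphi$ in degree $r$. If $\theta M$ is not a monomial, then $c(u)=c(u')=0$. Otherwise $\theta M\in\cN$, and $c(u)\theta M=\Phi(M)=c(u')\theta M$.
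\end{proof}

We now introduce a second family of quadrics. Let $G=\{f_u\}$ be the universal marked basis over $A=K[C]/\fA$. Fix $i\geq1$, and regard the elements of $A[x]$ as polynomials in $x_i,\dots,x_n$ with coefficients in $A[x_0,\dots,x_{i-1}]$. Since $(G)\cap\langle\cN\rangle=0$, we have the following principle.
\begin{itemize}
\item[$(\dagger)$] An element of $(G)$ is zero if all its monomials in $x_i,\dots,x_n$ are less than $z_{\geq i}$.
\end{itemize}
If $u\in L_r$ and $u_{\geq i}=z_{\geq i}$, then $z_{\geq i}$ is the largest monomial in $x_i,\dots,x_n$ that occurs in $f_u$. Let $\hat f_u\in A[x_0,\dots,x_{i-1}]$ be its coefficient. By $(\dagger)$,
\begin{equation}\label{eq:factor}
\hat f_{u'}f_u-\hat f_uf_{u'}=0\qquad\text{whenever }u_{\geq i}=u'_{\geq i}=z_{\geq i}.
\end{equation}
The coefficients of the left-hand side, written for $\{F_u\}$, are therefore elements of $\fA$ of degree at most $2$.

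\begin{lemma}\label{lem:const}
If $u\in L_r$ and $u_{\geq s}=z_{\geq s}$, then $c(u)=c(z)$.
\end{lemma}

\begin{proof}
Since $\varphi\in T_2$, the identity \eqref{eq:factor} holds for $f_u=u-\varepsilon c(u)\theta u$. Take $i=s$ and $u'=z$. Multiplication by $\theta$ lowers the exponent of $x_s$, so $\hat f_u=u/z_{\geq s}$ and $\hat f_z=z/z_{\geq s}$. The identity becomes $\varepsilon\,(c(z)-c(u))\,\theta uz/z_{\geq s}=0$.
\end{proof}

These two lemmas leave only one of the conditions \eqref{eq:cond} to be checked.

\begin{lemma}\label{lem:one}
The vector $\varphi$ lies in $T$ provided that the following implication holds:
\begin{equation}\label{eq:star}
s>k\ \text{ and }\ \theta x_s<1\quad\Longrightarrow\quad c(z)=c(x_sw).
\end{equation}
\end{lemma}

\begin{proof}
We check \eqref{eq:cond}. Assume that $\theta x_iu<z$, and let $x_h=\min(u)$. If $u$ is not a minimal generator of $L$, then $u/x_h\in L$ by stability. So $u,u'\in L^-$, and Lemma \ref{lem:low} applies with $M=x_iu$.

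Otherwise $u=x_hw$ and $u'=x_iw$, with $k\leq h\leq j$ and $h<i$. Our assumption reads $\theta x_ix_h/x_k<1$, which forces $i\leq s$. If $i<s$, then $c(u)=c(z)=c(u')$ by Lemma \ref{lem:const}. If $i=s$, the same lemma gives $c(u)=c(z)$. Moreover $s>k$ and $\theta x_s\leq\theta x_sx_h/x_k<1$, so \eqref{eq:star} gives $c(z)=c(u')$.
\end{proof}

Note that \eqref{eq:star} is condition \eqref{eq:cond} for $i=s$ and $u=z$.

\subsection{The upper bounds}

\begin{proposition}\label{prop:cubic}
We have $\fA=\fA^{(3)}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:smooth} and \ref{lem:one}, it is enough to prove \eqref{eq:star} when $\varphi\in T_3$ and $s>k$. By Lemma \ref{lem:red}(ii) and (iii), the universal marked basis satisfies $x_{k+1}f_z\in(x_0,\dots,x_k)$. Hence $C_{z,v}\in\fA$ whenever $\min(v)>x_k$. Modulo these variables, \eqref{eq:R} gives
\[
R(x_sF_z)\equiv\sum_vC_{x_sw,v}R(x_kv)-\sum_{\min(v)\leq x_k}C_{z,v}R(x_sv).
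\]
On the right, $R$ is applied only to monomials whose smallest variable is at most $x_k=x_\kappa$. By Lemma \ref{lem:degree}, the coefficients on the right have degree at most $3$. So the coefficients of $R(x_sF_z)$ belong to $\fA^{(3)}$, and their linear parts give \eqref{eq:star}.
\end{proof}

To reach degree two we need a third family of quadrics.

\begin{lemma}\label{lem:deriv}
If $j\geq k+2$, then $x_j\varphi(z)=x_k\varphi(x_jw)$ in $S/L$.
\end{lemma}

\begin{proof}
We work with the universal marked basis and abbreviate $f_l=f_{x_lw}$. We expand polynomials in $x_j,\dots,x_n$, with coefficients in $B=A[x_0,\dots,x_{j-1}]$. Here $z_{\geq j}=w$, and $x_jw>w>w/x_j$ are consecutive among the monomials in $x_j,\dots,x_n$. So, with dots denoting smaller terms,
\[
f_l=\ell_l\,w+Q_l\,\frac{w}{x_j}+\cdots\quad(l=k,k+1),\qquad f_j=x_jw+\lambda w+\cdots .
\]
Here $\lambda\in B_1$ and $Q_l\in B_2$, and $\ell_l-x_l$ is a linear form in $x_0,\dots,x_{k-1}$.

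By \eqref{eq:factor} we have $\ell_{k+1}f_k=\ell_kf_{k+1}$, and in particular $\ell_{k+1}Q_k=\ell_kQ_{k+1}$. The forms $\ell_k,\ell_{k+1}$ can replace $x_k,x_{k+1}$ as variables of $B$. Hence there is $\gamma\in B_1$ with $Q_k=\ell_k\gamma$ and $Q_{k+1}=\ell_{k+1}\gamma$. The coefficients of $x_jw$ and of $w$ in $(x_j+\lambda-\gamma)f_k-\ell_kf_j$ vanish, so $(\dagger)$ gives
\begin{equation}\label{eq:syz}
(x_j+\lambda-\gamma)f_k=\ell_kf_j .
\end{equation}

The coefficients of $\gamma$ need not be linear in the coordinates $C$, so we eliminate $\gamma$. Let $\partial=\partial/\partial x_{k+1}$. Then $\partial Q_k=\ell_k\,\partial\gamma$ and $\partial Q_{k+1}=\gamma+\ell_{k+1}\,\partial\gamma$. Using $\ell_{k+1}f_k=\ell_kf_{k+1}$ again, we get
\[
\gamma f_k=(\partial Q_{k+1})f_k-(\partial Q_k)f_{k+1}.
\]
Substituting in \eqref{eq:syz}, we find
\[
(x_j+\lambda-\partial Q_{k+1})\,f_k+(\partial Q_k)\,f_{k+1}-\ell_k\,f_j=0 .
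\]
All six factors have coefficients of degree at most $1$ in $C$. So the coefficients of the left-hand side are elements of $\fA$ of degree at most $2$, and the identity holds for $f_u=u-\varepsilon\varphi(u)$. For this marked set, $\lambda$, $Q_k$, $Q_{k+1}$ and $\ell_k-x_k$ are multiples of $\varepsilon$. Reducing modulo $L$ gives the statement.
\end{proof}

\begin{proposition}\label{prop:lexquadric}
If $x_{k+1}\nmid z$ and $x_{j+1}\nmid z$, then $\fA=\fA^{(2)}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:smooth} and \ref{lem:one}, it is enough to prove \eqref{eq:star}. Suppose that $s>k$ and that $\eta=\theta x_s<1$. Let $x_a$ be the largest variable occurring in $\eta$. Its exponent is negative, and $a\leq s$.

If $x_a\nmid z$, then neither $\theta z=\eta z/x_s$ nor $\theta x_sw=\eta w$ is a monomial, so $c(z)=c(x_sw)=0$. We may therefore assume that $x_a\mid z$, and in particular that $a\geq1$.

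\emph{Case $s<j$.} The only variable below $x_j$ that divides $z$ is $x_k$, and it does not divide $w$. Thus $a=k$, and $\eta w$ is not a monomial. Since $x_s\nmid z$, neither is $\theta z$. So $c(z)=c(x_sw)=0$.

\emph{Case $s=j$.} Here $j>k$, and so $j\geq k+2$ because $x_{k+1}\nmid z$. Lemma \ref{lem:deriv} gives \eqref{eq:star}.

\emph{Case $s>j$.} Let $l=j+1\leq s$. Since $x_l\nmid z$, we have $a\neq l$. By \eqref{eq:gens}, the monomials $x_iw$ and $\tilde g_i=x_0^{r-\deg g_i}g_i$ lie in $L^-_r$ for all $i\geq l$.

Suppose that $a>l$. The monomial $M=x_lx_sz$ satisfies $\theta M=\eta x_lz<z$, so $c(x_sw)=c(x_lw)$ by Lemma \ref{lem:low}. Since $l<s$, Lemma \ref{lem:const} gives $c(x_lw)=c(z)$.

Suppose that $a<l$. Then $x_a$ has negative exponent in $\theta$, and it divides neither $\tilde g_l$ nor $\tilde g_s$. So $c(\tilde g_l)=c(\tilde g_s)=0$. The monomial $M=x_0^rx_sz$ satisfies $\theta M=\eta x_0^rz<z$, so $c(x_sw)=c(\tilde g_s)=0$ by Lemma \ref{lem:low}. If $s>l$, then $c(z)=c(\tilde g_l)=0$ by Lemma \ref{lem:const}. If $s=l$, then $c(z)=0$ because $x_s\nmid z$.
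\end{proof}

\subsection{When a cubic is necessary}

\begin{proposition}\label{prop:needcubic}
If $x_{h+1}\mid z$ for $h=k$ or for $h=j$, then $T_2\neq T$, and hence $\fA\neq\fA^{(2)}$.
\end{proposition}

\begin{proof}
Let $L^+=(g_{h+1},\dots,g_n)$. This is the strongly stable ideal spanned by the monomials $u$ with $u_{\geq h+1}>z_{\geq h+1}$. By \eqref{eq:gens}, the monomials of $L_r$ outside $L^+$ form the set
\[
U=\{x_lw:\ k\leq l\leq h\}.
\]
All of them are divisible by $x_hx_{h+1}$.

Over $A=K[\alpha,\beta]/(\beta^2)$, let $y=\beta(x_h-\alpha x_0)$, so that $y^2=0$. Set $f_u=u$ for $u\in L^+_r$, and for $u\in U$ set
\begin{align*}
f_u&=\frac{u}{x_hx_{h+1}}\,(x_h+\alpha x_0)(x_{h+1}+y)\\
&=u\left(1+\alpha\frac{x_0}{x_h}+\beta\frac{x_h}{x_{h+1}}-\alpha^2\beta\frac{x_0^2}{x_hx_{h+1}}\right).
\end{align*}
The last three monomials are less than $z$, so this is a marked set.

We check that it is a marked basis. If $M\in L^+_{r+1}$, then $M/\min(M)\in L^+_r$, so $R(M)=0$. Hence $R(x_if_u)=0$ if $u\in L^+$ or if $i>h+1$. Now let $u=x_lw\in U$. For $i\leq l$ the product $x_if_u$ is multiplicative. For $l<i\leq h$ it equals the multiplicative product $x_lf_{x_iw}$. Thus $R(x_if_u)=0$ for $i\leq h$, and so $R(yf_u)=0$. Finally,
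\[
(x_{h+1}-y)f_u=x_{h+1}\,\frac{u}{x_h}\,(x_h+\alpha x_0)
\]
is a combination of monomials of $L^+$. So $R(x_{h+1}f_u)=0$ as well.

We have found an $A$-point $P$ of $\cH_L$ whose coordinates all belong to $\{0,-\alpha,-\beta,\alpha^2\beta\}$. The monomial $\alpha^2\beta$ occurs in no product of two of them. Define a tangent vector $\psi$ by
\[
\psi(u)=\frac{ux_0^2}{x_hx_{h+1}}\ \text{ for }u\in U,\qquad \psi(u)=0\ \text{ for }u\in L^+_r .
\]
If $E\in\fA$ has degree at most $2$, then the coefficient of $\alpha^2\beta$ in $E(P)=0$ is the value at $\psi$ of the linear part of $E$. Therefore $\psi\in T_2$. However, $x_{h+1}\psi(z)=x_0^2z/x_h\in\cN$, while $\psi(x_{h+1}w)=0$. So $\psi$ violates \eqref{eq:tangent}.
\end{proof}

Propositions \ref{prop:cubic}, \ref{prop:lexquadric} and \ref{prop:needcubic} prove Theorem \ref{thm:lex}. The last proof also shows that the failure of global quadrics for $m=r$, found in an example in \cite{ER}, is common.

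\begin{corollary}\label{cor:global}
If $b_r+1$ occurs among $b_1,\dots,b_r$, then $\hilbp$ is not a scheme-theoretic intersection of quadrics in the Pl\"ucker space of $\mathbb G$. This applies to every Hilbert polynomial of degree $1$ other than those of plane curves.
\end{corollary}

\begin{proof}
Take $h=k$ in the preceding proof, so that $U=\{z\}$. Both $P$ and $\psi$ lie in the coordinate subspace of $\Af^D$ where $f_u=u$ for all $u\neq z$. On this subspace the Pl\"ucker coordinates have degree at most $1$, since only one row of the matrix varies. So the same argument shows that $\psi$ is tangent to every quadric containing $\hilbp$. But $\psi\notin T$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The smallest chart that needs a cubic occurs for $n=2$ and $p(t)=t+2$. Here $(b_1,b_2)=(1,0)$, $L=(x_2^2,x_2x_1)$ and $D=8$. The ideals of the chart are products of a linear form with the ideal of a point. Write
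\[
f_{x_2x_1}=x_2x_1+\alpha\,x_2x_0+\beta\,x_1^2+\sigma\,x_1x_0+\omega\,x_0^2 .
\]
This form is divisible by $x_1+\alpha x_0$, which gives the equation $\omega-\alpha\sigma+\alpha^2\beta=0$. The proof of Proposition \ref{prop:needcubic} shows that no equation of degree at most $2$ involves $\omega$ in its linear part.
\end{example}

\begin{example}
For $n=3$ and $p(t)=4t$, the Gotzmann sequence is $(1,1,1,1,0,0)$ and $D=1440$. In $\Af^{1440}$, the chart of $L=(x_3,x_2^5,x_2^4x_1^2)$ needs cubics, and every other Borel chart is an intersection of quadrics.

For $J=(x_3^2,x_3x_2,x_2^3)$, which has regularity $3$, we may also take $m=4$. Theorem \ref{thm:quadrics} defines $\cH_J\subset\Af^{304}$ by the vanishing of $32$ coordinates and of $384$ polynomials of degree at most $2$. For the same embedding, \cite[Theorem 3.3]{BLR} gives at most $800$ polynomials of degree at most $3$.
\end{example}

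\begin{example}
Both alternatives in (B) are needed. Let $n=4$ and $d=3$, so that the bound of \cite{BLR} is $5$. For the sequence $(3,2,0)$ only $b_{r-1}+1$ occurs among the $b_i$, and for $(3,1,0)$ only $b_r+1$ does. In both cases $\delta(L,r)=3$. Adding one point to the first Hilbert polynomial gives the sequence $(3,2,0,0)$. Now neither value occurs, and every chart of the Borel cover is an intersection of quadrics in $\Af^D$.
\end{example}

\end{document}
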